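\documentclass[journal,twocolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\Pe}{P_{\mathrm{e}}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}
\newcommand{\heading}[1]{\par\medskip\noindent\textbf{\underline{#1}}\par\nopagebreak\medskip\noindent\ignorespaces}

\begin{document}

\title{Short Proofs of the Optimal Rates for \\ Group Testing with One-Sided Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In group testing, a small set of defective items is to be inferred from pooled tests, each of which reports whether its pool contains a defective. McMorrow and Scarlett determined the optimal non-adaptive rates when only one kind of error is tolerated: a near-complete subset of the defectives can be found at rate $1$, whereas a slightly enlarged superset cannot be found above the larger of $\log 2$ and the exact recovery rate. We give short, self-contained proofs of both theorems over their full parameter ranges. For subsets, we use a leave-one-out score whose conditional distribution is binomial. For supersets, we show directly that every design leaves many masked defectives, and that a short list contains few of them. The same arguments also determine the best exponent for the number of false negatives at rate $1$.
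\end{abstract}

\section{Introduction}

Group testing asks for an unknown set $S$ of $k$ defective items within a population $[n]=\{1,\dots,n\}$. A test examines a pool of items and is positive when the pool meets $S$, and the aim is to use few tests. The problem goes back to Dorfman \cite{dorfman}; see \cite{survey} for its history and applications.

How many tests are needed depends on what the estimate $\hat S$ is required to satisfy. Three criteria are relevant here, each to be met with probability tending to one:
\begin{itemize}
\item \emph{Exact recovery} demands $\hat S=S$.
\item \emph{Two-sided approximate recovery} tolerates a few false positives and a few false negatives.
\item \emph{One-sided approximate recovery} tolerates a few errors of one kind and none of the other.
\end{itemize}
For noiseless non-adaptive testing, the two one-sided problems were settled by McMorrow and Scarlett \cite{MS}. This paper gives simpler proofs of their two main theorems.

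\subsection{Problem Setup}

Fix $\theta\in(0,1)$, and let $k=\Theta(n^\theta)$ be known. The defective set $S$ is a uniformly random $k$-subset of $[n]$. A \emph{design} is a list of tests $I_1,\dots,I_T\subseteq[n]$, all chosen in advance. For $A\subseteq[n]$, define $\bfY(A)\in\{0,1\}^T$ by
\begin{equation}
Y_t(A)=\mathbf{1}\{I_t\cap A\neq\emptyset\}.
\end{equation}
The \emph{decoder} sees the design and $\bfY(S)$, and returns $\hat S$. Both the design and the decoder may use randomness independent of $S$. A set $A$ is \emph{consistent} with test $t$ if $Y_t(A)=Y_t(S)$.

We take the following two problems from \cite{MS} and, as there, treat the output sizes as integers.

\begin{definition}
In SUBSET with parameter $\eta^-\in[0,1]$, the output has size $(1-\eta^-)k$, and the error probability is $\Pe^-=\bP(\hat S\not\subseteq S)$.
\end{definition}

\begin{definition}
In SUPERSET with parameter $\eta^+\ge0$, the output has size $(1+\eta^+)k$, and the error probability is $\Pe^+=\bP(\hat S\not\supseteq S)$.
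\end{definition}

The \emph{rate} of a design is $\frac1T\log_2\binom nk$, where $\log_2\binom nk=(1+o(1))k\log_2\frac nk$. A rate $R$ is \emph{achievable} if, for every $R'<R$, the error probability can be made to vanish with designs whose rate is eventually at least $R'$.

\subsection{Prior Work}

{\bf Exact recovery.} Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick \cite{CGHL} proved that the optimal rate is
\begin{equation}
\zeta(\theta)=\min\Big\{1,\ \frac{1-\theta}{\theta}\log 2\Big\},
\end{equation}
which equals $1$ precisely when $\theta\le\theta_0:=\frac{\log2}{1+\log2}$. Their converse, and its extension by Bay, Price and Scarlett \cite{BPS}, count \emph{masked} items, meaning items all of whose tests contain some other defective. The probability of masking is bounded by a correlation inequality, following \cite{MTT,aldridge}. To reach a statement that holds with high probability, these works repeatedly extract items whose masking events are independent. That procedure needs a very dense problem, and a further reduction transfers the conclusion to smaller $\theta$.

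{\bf Approximate recovery.} Scarlett and Cevher \cite{SC} achieved rate $1$ for two-sided recovery under the \emph{Bernoulli design}, in which every item joins every test independently with a common probability. At rates below $1$, any $k$-set consistent with all the tests is in fact close to $S$; see, e.g., \cite[Lemma 2.1]{IZ}. For one-sided recovery, rate $\log 2$ is achieved by the DD algorithm (SUBSET) and the COMP algorithm (SUPERSET) under the near-constant column weight design of \cite{JAS}; see \cite[Theorem 1]{MS}.

{\bf The existing proofs of the one-sided rates.} For SUBSET, the proof in \cite{MS} first extends the information density analysis of \cite{SC} to polynomially small distortion. It then runs a local search around the resulting estimate, and analyzes the search by a union bound over exchanges of items. For SUPERSET, it imports bounds on masked defectives from \cite{CGHL} and \cite{BPS}, converts them into bounds on masked non-defectives, and finishes with a packing argument on the consistent sets. The SUBSET theorem has since been applied in \cite{TMS}. We know of no other proof of either theorem.

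\subsection{Contributions}

Our proofs use no earlier result on group testing. Apart from elementary probability, they rely only on the textbook inequalities stated in Appendix~\ref{app:tools}.
\begin{itemize}
\item We prove the SUBSET theorem \cite[Theorem 2]{MS} by judging each item against an estimate formed without that item's tests. One first moment bound and two binomial tail bounds then suffice.
\item We prove the SUPERSET theorem \cite[Theorem 3]{MS}, including the masking bound that it needs. A short variance estimate replaces both the extraction procedure and the reduction between sparsity levels. Deleting one random defective replaces both the count of masked non-defectives and the packing argument.
\item As a by-product, we show that at rate $1$ the fraction of false negatives can be as small as $(k/n)^{\log 2}$, as suggested in \cite[Remark 1]{MS}, and that this exponent is optimal for $\theta>\theta_0$.
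\end{itemize}

\subsection{Notation}

Logarithms are natural unless a base is shown. We write $\rho=k/n$, so that $\rho=\Theta(k^{-(1/\theta-1)})$. Asymptotic notation refers to $n\to\infty$ with all constants fixed, and $n$ is always assumed to be sufficiently large. The symmetric difference of sets is denoted by $\triangle$.

\section{Main Results}

The first two statements are Theorems 2 and 3 of \cite{MS}, except that the first now includes the endpoint $\lambda=\frac12$.

\begin{theorem}\label{thm:subset}
Let $\theta\in(0,1)$ and $\eta^-=\Omega(\rho^\lambda)$ with $\lambda\in[0,\frac12]$. Then rate $1$ is achievable for SUBSET, using the Bernoulli design.
\end{theorem}

\begin{theorem}\label{thm:superset}
Let $R^*=\max\{\zeta(\theta),\log2\}$, and suppose that either
\begin{itemize}
\item[(i)] $\theta\in(0,1)$ and $\eta^+\le k^{o(1)}$, or
\item[(ii)] $\theta\in(\theta_0,\frac12)$ and $\eta^+=O(k^\lambda)$ with $\lambda\in[0,\frac1\theta-2]$.
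\end{itemize}
Fix $R>R^*$. For any designs of rate at least $R$ and any decoders, $\Pe^+\to1$.
\end{theorem}

Our methods also give the following refinement of Theorem~\ref{thm:subset}. It is proved in Appendix~\ref{app:sharp} and is not used elsewhere.

\begin{theorem}\label{thm:sharp}
The following hold for SUBSET.
\begin{itemize}
\item[(i)] If $\theta\in(0,1)$ and $\eta^-=\Omega(\rho^{\log2})$, then rate $1$ is achievable.
\item[(ii)] If $\theta>\theta_0$ and $\eta^-=O(\rho^\lambda)$ with $\lambda>\log2$, then there is an $\epsilon>0$ such that $\Pe^-\to1$ for any designs with $T\le(1+\epsilon)k\log_2\frac nk$ and any decoders.
\end{itemize}
\end{theorem}

Part (ii) has no counterpart for $\theta\le\theta_0$, since exact recovery is then possible at rate $1$ \cite{CGHL}.

\begin{remark}
{\em (Discussion on Computation)} Like the decoder in \cite{MS}, our SUBSET decoders search exhaustively over $k$-sets and take exponential time.
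\end{remark}

\section{Proofs}

Within each proof, $\eta$ stands for whichever of $\eta^-$ and $\eta^+$ applies.

\subsection{Proof of Theorem \ref{thm:subset} (Achievability for SUBSET)}\label{sec:subset}

\heading{Preliminaries and Roadmap}
Fix an arbitrarily small $\epsilon\in(0,\theta)$. We use the Bernoulli design with $T$ tests and inclusion probability $p$, where
\begin{equation}
T=\Big\lceil(1+\epsilon)k\log_2\frac nk\Big\rceil,\qquad p=1-2^{-1/k}.
\end{equation}
Thus $kp\le1$ and $pT=(1+\epsilon+o(1))\log\frac1\rho$. The decoder is as follows.
\begin{enumerate}
\item For each $i\in[n]$, let $A_i$ be the lexicographically first $k$-subset of $[n]\setminus\{i\}$ that is consistent with all tests \emph{not containing $i$}. If there is none, take the first $k$-subset of $[n]\setminus\{i\}$.
\item Let the \emph{score} $W_i$ be the number of positive tests that contain $i$ and no item of $A_i$.
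\item Return the $(1-\eta)k$ items of highest score.
\end{enumerate}
Counting positive tests that no other candidate accounts for is familiar from DD \cite{ABJ} and from the clean-up phase in \cite{CGHL}. Recomputing the estimate with one item left out is a device used in community detection by Gao, Ma, Zhang and Zhou \cite{GMZZ}.

We condition on $S$ throughout. Let $\cF_i$ record which tests contain $i$, together with the contents of all the other tests. The decoder is built to have the following property:
\begin{itemize}
\item[($*$)] Given $\cF_i$, the set $A_i$ is fixed, while the items $j\ne i$ still join the tests containing $i$ independently with probability $p$.
\end{itemize}
Set $\beta=\rho^{\epsilon/3}$. Then $\beta=n^{-\Omega(1)}$, and $\beta k=n^{\Omega(1)}$ because $\epsilon<\theta$. Fix a constant integer $r$ such that $\beta^r\le n^{-2}$ for large $n$. We show that almost all defectives score at least $r$, and that no non-defective does.

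\heading{Detailed Proof}
For a defective item, the accuracy of $A_i$ plays no role.

\begin{lemma}\label{lem:def}
If $i\in S$, then $\bP(W_i<r)=o(\sqrt\rho)$.
\end{lemma}

\begin{proof}
Every test containing $i$ is positive. By ($*$), these tests avoid $A_i$ independently with probability $(1-p)^k=\frac12$. Hence $W_i\sim\Bin(T,p/2)$, and
\begin{align}
\bP(W_i<r)&\le\sum_{j=0}^{r-1}(pT)^j\Big(1-\frac p2\Big)^{T-r}\nonumber\\
&=O(\log^r n)\,e^{-pT/2}\le\rho^{\frac{1+\epsilon}2-o(1)},
\end{align}
which is $o(\sqrt\rho)$.
\end{proof}

\begin{lemma}\label{lem:nondef}
If $i\notin S$, then $\bP(W_i\ge r)=o(1/n)$.
\end{lemma}

\begin{proof}
Here $S$ itself is a candidate in step 1, so $A_i$ is consistent with all tests not containing $i$. We first show, by the usual first moment argument, that $A_i$ is close to $S$.

Fix a $k$-set $A\not\ni i$ with $|S\setminus A|=\ell$. A test meets exactly one of $A$ and $S$ with probability
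\begin{equation}
2(1-p)^k\big(1-(1-p)^\ell\big)=1-2^{-\ell/k}.
\end{equation}
So the probability that a test contains $i$ or is consistent with $A$ is $p+(1-p)2^{-\ell/k}$. This is at most $(1+p)2^{-\ell/k}$, since $2^{-\ell/k}\ge\frac12$. By independence of the tests, $\bP(A_i=A)\le e^{pT}\rho^{(1+\epsilon)\ell}$.

There are at most $\binom k\ell\binom n\ell$ such sets $A$. Using $\binom x\ell\le(ex/\ell)^\ell$ and $\rho^\epsilon=\beta^3$, we have
\begin{align}
\sum_{\ell>\beta k}\binom k\ell\binom n\ell\rho^{(1+\epsilon)\ell}
&\le\sum_{\ell>\beta k}\Big(\frac{e^2k^2\rho^\epsilon}{\ell^2}\Big)^\ell\nonumber\\
&\le\sum_{\ell>\beta k}(e^2\beta)^\ell\le e^{-\beta k}.\label{eq:first}
\end{align}
As $e^{pT}=n^{O(1)}$, it follows that $\bP(|S\setminus A_i|>\beta k)=o(1/n)$.

A test counted by $W_i$ contains $i$ and also meets $S\setminus A_i$. Any $r$ specified tests all contain $i$ with probability $p^r$. Given any value of $\cF_i$ for which they do and $|S\setminus A_i|\le\beta k$, property ($*$) shows that they all meet $S\setminus A_i$ with probability at most $(\beta kp)^r\le\beta^r$. Therefore
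\begin{equation}
\bP(W_i\ge r)\le o(1/n)+(Tp\beta)^r,
\end{equation}
and the last term is $O(n^{-2}\log^r n)$.
\end{proof}

By Lemma~\ref{lem:nondef} and a union bound, with probability $1-o(1)$ no non-defective scores $r$ or more. By Lemma~\ref{lem:def}, Markov's inequality and $\eta=\Omega(\sqrt\rho)$, with probability $1-o(1)$ at most $\eta k$ defectives score below $r$. When both events occur, the $(1-\eta)k$ highest scores all belong to defectives. Since $\epsilon$ was arbitrarily small, rate $1$ is achievable. \qed

\subsection{Proof of Theorem \ref{thm:superset} (Converse for SUPERSET)}

\heading{Preliminaries and Roadmap}
Our bounds are uniform over designs and decoders, so we may condition on their randomness and assume that both are deterministic.

\begin{definition}
An item $i\in A$ is \emph{masked in $A$} if every test containing $i$ contains another item of $A$. The set of such items is denoted by $\cM(A)$.
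\end{definition}

Note that $\cM$ is monotone: $A\subseteq A'$ implies $\cM(A)\subseteq\cM(A')$. A successful decoder must output all of $\cM(S)$. We first bound how many of these items it can output, and then show that there are more of them than that.

\heading{Detailed Proof}
The first lemma quantifies the observation, used in \cite{aldridge,CGHL,BPS}, that the outcomes do not reveal the status of a masked item.

\begin{lemma}\label{lem:few}
For any design, and any decoder whose output always has size at most $m$,
\begin{equation}
\bE\,|\cM(S)\cap\hat S|\le\frac{km}{n-k+1}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $i$ uniformly from $S$, and let $S_0=S\setminus\{i\}$. Let $\hat S_0$ be the decoder's output on $\bfY(S_0)$, taken to be empty if it is undefined. If $i\in\cM(S)$, then $\bfY(S_0)=\bfY(S)$ and so $\hat S_0=\hat S$. Given $S_0$, the set $\hat S_0$ is fixed and $i$ is uniform over $n-k+1$ items. Hence
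\begin{equation}
\bP\big(i\in\cM(S)\cap\hat S\big)\le\bP(i\in\hat S_0)\le\frac m{n-k+1}.
\end{equation}
The left side equals $\frac1k\bE\,|\cM(S)\cap\hat S|$.
\end{proof}

The second lemma is essentially the masking bound of \cite{CGHL,BPS}. Step 1 of its proof follows \cite{CGHL}, and Step 2 is the correlation argument of \cite{MTT,aldridge}. The simplification is in Step 3, which applies the standard variance argument for self-bounding functions \cite[Ch.~3]{BLM} to the number of masked defectives.

\begin{lemma}\label{lem:many}
Fix constants $0<a<b<\theta$. Uniformly over designs with $T\le\frac{a}{(\log2)^2}k\log n$, we have
\begin{equation}
\bP\big(|\cM(S)|\ge kn^{-b}\big)=1-o(1).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1 (Independent items and small degrees).} Let $q=(k-k^{2/3})/n$. Order the items uniformly at random, and independently draw $K\sim\Bin(n,q)$. Take $S$ to be the first $k$ items and $S'$ the first $K$. Then $S'$ contains each item independently with probability $q$. By Chebyshev's inequality, $S'\subseteq S$ with probability $1-o(1)$.

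Call a test \emph{large} if it has more than $q^{-1}\log^2n$ items, and \emph{small} otherwise. By the Chernoff bound and a union bound, with probability $1-o(1)$ every large test contains at least two items of $S'$.

Let $V$ be the set of items lying in at most $\Delta=\log^4n$ small tests. The small tests have total size at most $Tq^{-1}\log^2n=O(n\log^3n)$, so $|V|=(1-o(1))n$. Form a \emph{reduced design} by deleting the large tests and intersecting the small ones with $V$. Write $\cM'$ for masking in this design, and set
\begin{equation}
A=S'\cap V,\qquad Z=|\cM'(A)|.
\end{equation}
On the two events above, $\cM'(A)\subseteq\cM(S)$. It therefore suffices to bound $Z$ from below. From now on, all tests are those of the reduced design.

\emph{Step 2 (The mean).} Let $U$ consist of the items of $V$ that are not alone in any test. Then $|U|\ge|V|-T$, so $q|U|=(1-o(1))k$. For a test $t$ of size $w_t\ge2$, put $\pi_t=1-(1-q)^{w_t-1}$. This is the probability that, for a given item of the test, some other item of the test lies in $A$. Such events are increasing, so Harris's inequality gives
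\begin{equation}
\bP\big(i\in\cM'(A)\big)\ge q\prod_{t\ni i}\pi_t\qquad(i\in U).
\end{equation}
Each factor $\pi_t$ occurs for at most $w_t$ items. Summing over $U$ and applying the AM--GM inequality yields
\begin{equation}\label{eq:amgm}
\bE Z\ge q|U|\exp\bigg(-\frac1{|U|}\sum_{t:\,w_t\ge2}w_t\log\frac1{\pi_t}\bigg).
\end{equation}
Since $w_t-1\le\frac1q\log\frac1{1-\pi_t}$ and $\pi_t\ge q$, inequality \eqref{eq:loglog} gives
\begin{align}
w_t\log\frac1{\pi_t}&\le\frac{\log\pi_t\cdot\log(1-\pi_t)}q+\log\frac1q\nonumber\\
&\le\frac{(\log2)^2+o(1)}q.
\end{align}
Substituting this and the bound on $T$ into \eqref{eq:amgm}, we obtain
\begin{equation}\label{eq:mean}
\bE Z\ge kn^{-a-o(1)}=n^{\Omega(1)}.
\end{equation}

\emph{Step 3 (The variance).} For $j\in V$, let
\begin{equation}
D_j=\cM'(A)\setminus\cM'(A\setminus\{j\}).
\end{equation}
By monotonicity, $Z-|D_j|=|\cM'(A\setminus\{j\})|$, which does not depend on whether $j\in A$.

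If $i\in D_j$, then either $i=j$ or some test meets $A$ in exactly $\{i,j\}$. Every item lies in at most $\Delta$ tests. Consequently each $D_j$ has at most $\Delta+1$ elements, and each of the $Z$ items of $\cM'(A)$ belongs to at most $\Delta+1$ of the sets $D_j$. The Efron--Stein inequality now gives
\begin{equation}
\Var Z\le\bE\sum_{j\in V}|D_j|^2\le(\Delta+1)^2\,\bE Z.
\end{equation}
By Chebyshev's inequality and \eqref{eq:mean},
\begin{equation}
\bP\Big(Z<\frac{\bE Z}2\Big)\le\frac{4(\Delta+1)^2}{\bE Z}=o(1).
\end{equation}
Finally, $\frac12\bE Z\ge kn^{-b}$ because $b>a$.
\end{proof}

\heading{Putting it All Together}
Let $m=(1+\eta)k$. Since $R>R^*$, there is a constant $\epsilon\in(0,1)$ with
\begin{equation}\label{eq:Tsmall}
T\le\frac{1-\epsilon}{R^*}\,k\log_2\frac nk.
\end{equation}

If $\theta\le\theta_0$, then $R^*=1$, hypothesis (i) holds, and the usual counting argument applies. Each of the at most $2^T$ outputs contains $\binom mk$ sets of size $k$, so
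\begin{equation}
\bP(\hat S\supseteq S)\le2^T\frac{\binom mk}{\binom nk}\le2^T\Big(\frac mn\Big)^k\le\big((1+\eta)\rho^\epsilon\big)^k,
\end{equation}
which tends to zero.

If $\theta>\theta_0$, let $\tau=\min\{\theta,1-\theta\}$, so that $R^*=\frac{1-\theta}\tau\log2$. Under hypothesis (i) we have $m/n=n^{-(1-\theta)+o(1)}$. Under hypothesis (ii) we have $m=O(n/k)$, and so $m/n=O(n^{-\theta})$. In both cases, $m/n\le n^{-\tau+o(1)}$.

Choose constants with $(1-\epsilon)\tau<a<b<\tau$. By \eqref{eq:Tsmall}, Lemma~\ref{lem:many} applies. When $\hat S\supseteq S$, we have $\cM(S)\cap\hat S=\cM(S)$. Hence Markov's inequality and Lemmas~\ref{lem:few} and~\ref{lem:many} give
\begin{align}
\bP(\hat S\supseteq S)&\le\bP\big(|\cM(S)|<kn^{-b}\big)+\frac{\bE\,|\cM(S)\cap\hat S|}{kn^{-b}}\nonumber\\
&\le o(1)+n^{b-\tau+o(1)}=o(1).
\end{align}
This proves the theorem under either hypothesis. \qed

\section{Conclusion}

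We have given short proofs of the two one-sided recovery theorems of \cite{MS}. Both proofs concern the tests in which an item is the only defective. At rates below $1$, a constant number of such tests typically suffices to identify a defective, whereas a defective with no such test can only be found by guessing. Whether SUBSET can be solved at rate $1$ in polynomial time, a question raised in \cite{MS}, is not answered by our arguments.

\appendices

\section{Standard Inequalities}\label{app:tools}

The first three facts can be found in \cite[Chs.~2 and 3]{BLM}.
\begin{itemize}
\item (Chernoff) A binomial random variable $X$ with mean $\mu$ satisfies $\bP(X\le\mu/2)\le e^{-\mu/8}$.
\item (Harris) Let $A$ be a random subset of a finite set, with elements included independently. If the events $E_1,\dots,E_s$ are each preserved by enlarging $A$, then $\bP(\bigcap_jE_j)\ge\prod_j\bP(E_j)$.
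\item (Efron--Stein) Let $Z$ be a function of finitely many independent bits. For each $j$, let $Z_j$ be a function of all the bits except the $j$-th. Then $\Var Z\le\sum_j\bE(Z-Z_j)^2$.
\end{itemize}
We also use
\begin{equation}\label{eq:loglog}
\log x\cdot\log(1-x)\le(\log2)^2\qquad(0<x<1).
\end{equation}
The left side is symmetric about $\frac12$, and its derivative has the sign of $g(x)=(1-x)\log(1-x)-x\log x$. On $[0,\frac12]$, the function $g$ is concave and vanishes at both ends, so it is non-negative. The maximum is therefore attained at $x=\frac12$.

\section{Proof of Theorem \ref{thm:sharp} (Optimal Exponent for SUBSET)}\label{app:sharp}

\subsection{Achievability}

Keep $\epsilon$, $\beta$ and $r$ from Section~\ref{sec:subset}, and condition on $S$. Let
\begin{equation}
B=\Big\lceil\frac k{\log2}\Big\rceil,\qquad L=\Big\lceil(1+\epsilon)\log\frac nk\Big\rceil.
\end{equation}
We use the standard block form of a constant column weight design. There are $L+2r$ independent \emph{rounds} of $B$ tests each, and in each round every item independently joins one uniformly random test. Thus $T=(1+\epsilon+o(1))k\log_2\frac nk$.

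The decoder now leaves out whole rounds. For each set $J$ of $2r$ rounds, let $A_J$ be the first $k$-set consistent with all tests outside $J$. \emph{Accept} item $i$ if, for some $J$, at least $r$ of its tests in $J$ are positive and avoid $A_J\setminus\{i\}$. Return any $(1-\eta)k$ accepted items, or an arbitrary set of that size if there are too few.

\emph{Every $A_J$ is close to $S$.} Fix a $k$-set $A$ with $|S\setminus A|=\ell$, and consider one round. We use the usual Poisson comparison for balls in bins: replace the sizes of $S\cap A$, $S\setminus A$ and $A\setminus S$ by independent Poisson variables with those means. The $B$ tests become independent, and each meets exactly one of $A$ and $S$ with probability
\begin{equation}
2e^{-k/B}\big(1-e^{-\ell/B}\big)\ge1-e^{-\ell/B}.
\end{equation}
So none does with probability at most $e^{-\ell}$. Conditioning all three variables to equal their means restores the original model. That event has probability at least $(e\sqrt k)^{-3}$, since $j!\le e\sqrt j\,(j/e)^j$ for $j\ge1$. Hence $A$ is consistent with the $L$ rounds outside $J$ with probability at most
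\begin{equation}
(e\sqrt k)^{3L}e^{-\ell L}\le e^{O(\log^2n)}\rho^{(1+\epsilon)\ell}.
\end{equation}
By \eqref{eq:first} and a union bound over the $O(\log^{2r}n)$ choices of $J$, with probability $1-o(1)$ we have $|S\triangle A_J|\le2\beta k$ for all $J$.

\emph{Few rounds are misread.} Call a round in $J$ \emph{bad} for $(i,J)$ if the test containing $i$ meets $(S\triangle A_J)\setminus\{i\}$. Condition on the rounds outside $J$, and suppose that $|S\triangle A_J|\le2\beta k$. The rounds in $J$ are then bad independently, each with probability at most $2\beta k/B\le2\beta$. So $r$ or more are bad with probability at most $\binom{2r}r(2\beta)^r=O(n^{-2})$. It follows that, with probability $1-o(1)$, every pair $(i,J)$ has fewer than $r$ bad rounds.

In a round of $J$ that is not bad, the test of $i$ counts towards acceptance exactly when $i$ is the only defective in it. On the event just described, therefore, no non-defective is accepted. Moreover, an item that is the only defective in its test in at least $2r$ rounds is accepted, by taking $J$ among those rounds.

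A given defective is the only one in its test with probability $(1-1/B)^{k-1}=\frac12+o(1)$, independently across rounds. This happens in fewer than $2r$ rounds with probability at most
\begin{equation}
\binom{L+2r}{L}\Big(\frac12+o(1)\Big)^L=\rho^{(1+\epsilon)\log2-o(1)},
\end{equation}
which is $o(\eta)$. By Markov's inequality, at least $(1-\eta)k$ defectives are accepted with probability $1-o(1)$. This proves part (i). \qed

\subsection{Converse}

The assumption $\theta>\theta_0$ is equivalent to $(1-\theta)\log2<\theta$. We can therefore choose $\epsilon>0$ and constants $a<b$ with
\begin{align}
a&>(1+\epsilon)(1-\theta)\log2,\\
b&<\min\{\theta,\ (1-\theta)\lambda,\ 1-\theta\}.
\end{align}
Suppose that $T\le(1+\epsilon)k\log_2\frac nk$. By Lemma~\ref{lem:many}, $|\cM(S)|\ge kn^{-b}$ with probability $1-o(1)$. A successful output omits only $\eta k=o(kn^{-b})$ defectives, so on this event it contains at least $\frac12kn^{-b}$ items of $\cM(S)$. By Lemma~\ref{lem:few} with $m=k$ and Markov's inequality, the probability of containing that many is $O(\rho n^b)=o(1)$. This proves part (ii). \qed

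\end{document}
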